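\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\ph}{\varphi}
\newcommand{\hp}{\widehat\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Nm}{N_{\max}}
\newcommand{\Rm}{R_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The essentially normal composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the composition operator $C_\ph$ on the Hardy space $H^2$ is
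essentially normal, for an arbitrary analytic self-map $\ph$ of the disk. We show
that this happens if and only if $\|C_\ph^nk_a\|-\|C_\ph^{*n}k_a\|\to0$ as
$|a|\to1$ for $n=1$ and $n=2$, where $k_a$ is the normalized Szeg\H{o} kernel.
We find an equivalent pointwise condition on $\ph$ and its Nevanlinna counting
function.

We make the criterion explicit when $\ph'$ is continuous on the closed disk, and
use it to exhibit essentially normal composition operators, neither compact nor
normal, whose symbols are hyperbolic or have an interior fixed point.
\end{abstract}

\section{Introduction}

Every analytic self-map $\ph$ of the unit disk $\D$ induces a bounded operator
$C_\ph:f\mapsto f\circ\ph$ on the Hardy space $H^2$; see e.g.\ the books
\cite{cm95,sh93}. The relation
\begin{equation}\label{eqnormal}
C_\ph^*C_\ph-C_\ph C_\ph^*=0
\end{equation}
has very few solutions. By a theorem of Schwartz, it forces $\ph$ to be a
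constant multiple of $z$ \cite[Chapter 8]{cm95}. Our purpose is to find all the
solutions of \eqref{eqnormal} modulo the compact operators.

\begin{definition}
An operator $T$ is \emph{essentially normal} if $T^*T-TT^*$ is compact. It is
\emph{nontrivially} so if, in addition, it is neither compact nor normal.
\end{definition}

Zorboska \cite{zo99} proved that an essentially normal composition operator with
closed range is normal, and asked whether there are any nontrivial examples.
Bourdon, Levi, Narayan and Shapiro \cite{blns03} found the first ones, and settled
the linear fractional case: the nontrivial examples come from the parabolic
non-automorphisms. G\"ul \cite{gu11} found a class of quasi-parabolic examples.
Building on work of Kriete and Moorhouse \cite{km07}, Katz \cite{ka15} treated
symbols that touch the circle at finitely many points, smoothly and to finite
order. In that class too, the nontrivial examples are parabolic.

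Which symbols give essentially normal operators in general? Must the nontrivial
ones be parabolic? As far as we know, both questions have remained open. We
answer the first completely, and the second in the negative.

Constant symbols give operators of rank one, so we assume throughout that $\ph$
is not constant. Define the Julia quotient and the hyperbolic derivative by
\[
J(z)=\frac{1-|z|^2}{1-|\ph(z)|^2},\qquad D(z)=|\ph'(z)|\,J(z).
\]
The Schwarz--Pick lemma says that $D\le1$. Put
\[
\Theta=\frac{2D-1}{D^2}\,J\quad\text{where }D>\tfrac12,\qquad
\Theta=0\quad\text{elsewhere},
\]
so that $0\le\Theta\le J$. The Nevanlinna counting function is
\[
N(w)=\sum_{\ph(z)=w}\log\frac1{|z|},
\]
with preimages repeated according to multiplicity. Let $\Nm(w)$ be the largest
term in this sum, or $0$ if the sum is empty. Let $K_a(z)=(1-\bar az)^{-1}$ and
$k_a=K_a/\|K_a\|$, and let $m$ be normalized Lebesgue measure on the circle $\T$.

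\begin{definition}
We say that $\ph$ satisfies the \emph{kernel condition} if
\begin{equation}\label{eqK}
\|C_\ph k_a\|^2-\|C_\ph^*k_a\|^2
=\int_\T\frac{1-|a|^2}{|1-\bar a\ph|^2}\,dm-J(a)\ \longrightarrow\ 0
\qquad\text{as }|a|\to1 .
\end{equation}
We say that $\ph$ is \emph{flat} if, for every $\delta>0$, we have
$(1-|z|)\ph''(z)\to0$ as $|z|\to1$ within the set $E_\delta=\{J\ge\delta\}$.
\end{definition}

\begin{thm}\label{thmA}
The following are equivalent.
\begin{enumerate}
\item[(i)] $C_\ph$ is essentially normal.
\item[(ii)] Both $\ph$ and $\ph\circ\ph$ satisfy the kernel condition.
\item[(iii)] $\ph$ is flat and, as $|w|\to1$,
\[
\frac{N(w)}{1-|w|}=\Theta(w)+o(1)\qquad\text{and}\qquad
\frac{\Nm(w)}{1-|w|}=\Theta(w)+o(1).
\]
\item[(iv)] $\ph$ satisfies the kernel condition, and $N(w)-\Nm(w)=o(1-|w|)$ as
$|w|\to1$.
\end{enumerate}
\end{thm}

In particular, for univalent $\ph$ essential normality is equivalent to
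\eqref{eqK} alone. Condition (iii) should be compared with Shapiro's theorem
\cite{sh87} that $C_\ph$ is compact if and only if $N(w)=o(1-|w|)$.

Essential normality constrains the dynamics of $\ph$. Let $F\subseteq\T$ be the
set where $\ph$ has a finite angular derivative, and let $\beta(z)=1/(2-z)$.

\begin{thm}\label{thmB}
Suppose $C_\ph$ is essentially normal.

(i) For every $\delta>0$, as $|z|\to1$ within $E_\delta$,
\[
|\ph'(\ph(z))|-|\ph'(z)|\to0\qquad\text{and}\qquad D(\ph(z))-\beta(D(z))\to0 .
\]

(ii) $\ph$ maps $F$ bijectively onto $F$, and $|\ph'\circ\ph|=|\ph'|$ on $F$.
\end{thm}

For symbols with a continuous derivative, everything can be read from the gap
between $\ph(\T)$ and $\T$.

\begin{thm}\label{thmC}
Suppose $\ph'$ extends continuously to $\overline\D$. On $\T$, let $g=1-|\ph|$,
so that $F=\{g=0\}$, and let $\hp=\ph/|\ph|$ near $F$. Then $C_\ph$ is
essentially normal if and only if

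(a) $\ph$ maps $F$ bijectively onto $F$, and $|\ph'\circ\ph|=|\ph'|$ on $F$; and

(b) $\displaystyle\frac{g(\hp(\zeta))}{g(\zeta)}-|\ph'(\zeta)|\to0$ as
$g(\zeta)\to0$ with $\zeta\in\T\setminus F$.
\end{thm}

Suppose $F=\{1\}$, $\ph(1)=1$ and $\ph'(1)=c$. If $g(e^{i\theta})$ is asymptotic
to a multiple of $|\theta|^k$ with $k>1$, then (b) reads $c^k=c$. This explains
why the earlier examples were parabolic. A gap of size
$|\theta|/\log^2|\theta|$ puts no restriction on $c$.

\begin{thm}\label{thmD}
Let $c>0$, and define $\ph$ by
\[
\frac{1+\ph(z)}{1-\ph(z)}=\frac sc+\frac{s}{\log(1+s)},\qquad s=\frac{1+z}{1-z}.
\]
Then $\ph$ is a univalent self-map of $\D$, and $C_\ph$ is nontrivially
essentially normal. If $c<1$, then $\ph$ is of hyperbolic type. If $c>1$, then
$\ph$ has a fixed point in $\D$.
\end{thm}

The method has points of contact with Agler and McCarthy's study of the Hardy--Weyl algebra
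\cite{am22}. They use a unitary from $L^2[0,1]$ to $H^2$ that takes monomials to
Szeg\H{o} kernels, and takes the operator $M_x$ of multiplication by $x$ to
$S^*C_\beta^*$, where $S$ is the shift. They identify cosets modulo the compacts
by testing on weakly null families of unit vectors, among them the normalized
kernels. We apply a similar test along every approach to the circle. After
magnification, the kernels have the inner products of the monomials $x^{s-1/2}$,
so $C_\ph^*C_\ph$ and $C_\ph C_\ph^*$ have local models on $L^2[0,1]$. In Section
\ref{secK} we show that the two models can agree only when both are a multiple
of a power of $M_x$. The map $\beta$ also appears in Theorem \ref{thmB}.

Moment conditions were used by Cowen and Kriete \cite{ck88} to study the
subnormality of $C_\ph^*$, and the proof of Lemma \ref{lemrigid} is in that
spirit. In Section \ref{secS} we pass from kernels to compactness by the Schur
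test, following Axler and Zheng \cite{az98} and Isralowitz, Mitkovski and Wick
\cite{imw15}. Their theorems do not apply directly, because $C_\ph C_\ph^*$ need
not be localized: distant points may have the same image. The condition on
$\ph\circ\ph$ removes this difficulty.

\section{Preliminaries}

We write $C$ for $C_\ph$, and $dA$ for normalized area measure on $\D$. Let $d$
be the hyperbolic distance, for the metric $2|dz|/(1-|z|^2)$. As
$C^*K_a=K_{\ph(a)}$, we have $J(a)=\|C^*k_a\|^2\le\|C\|^2$. The function
$\log(1-|z|^2)$ is $1$-Lipschitz for $d$, and $\ph$ does not increase $d$, so
\begin{equation}\label{eqlip}
J(w)\le e^{2d(z,w)}J(z).
\end{equation}
Since $J$ is bounded, the preimages $z$ of $w$ tend uniformly to $\T$ as
$|w|\to1$. Consequently, uniformly in these preimages,
\begin{equation}\label{eqterm}
\frac{\log(1/|z|)}{1-|w|}=(1+o(1))\,J(z).
\end{equation}

We need three facts about $N$, all of which are in \cite{sh87}. First,
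\begin{equation}\label{eqLP}
\|Cf\|^2=|f(\ph(0))|^2+2\int_\D|f'|^2N\,dA .
\end{equation}
Second, $N(w)$ is at most the mean of $N$ over any disk in
$\D\setminus\{\ph(0)\}$ centered at $w$. Third, Littlewood's inequality gives
$r_0<1$ and $L<\infty$ such that $N(w)\le L(1-|w|)$ for $r_0\le|w|<1$. On this
annulus we set
\[
R(w)=\frac{N(w)}{1-|w|},\qquad \Rm(w)=\frac{\Nm(w)}{1-|w|}.
\]
We extend both functions by $0$ to the rest of the plane.

Let $\mu$ be the image of $m$ under the boundary function of $\ph$. Then
$\|Cf\|^2=\int_{\overline\D}|f|^2d\mu$ for $f$ in the disk algebra, and $\mu$ is
a Carleson measure \cite{cm95}. After increasing $L$, we have
\begin{equation}\label{eqcarl}
\mu\{w:|w-\zeta|\le t\}\le Lt\qquad(\zeta\in\T,\ t>0).
\end{equation}

We use the Julia--Carath\'eodory theorem \cite{sh93} in the following form. If
$z_j\to\zeta\in\T$, $\ph(z_j)\to\eta$ and $\liminf J(z_j)>0$, then $\zeta\in F$
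and $\ph(\zeta)=\eta$. If $\zeta\in F$, then
$\zeta\ph'(\zeta)/\ph(\zeta)=|\ph'(\zeta)|>0$, and as $z\to\zeta$
nontangentially, $\ph'(z)\to\ph'(\zeta)$ and $J(z)\to1/|\ph'(\zeta)|$.

Finally, a function that is analytic in $s$ and conjugate analytic in $t$ is
determined by its values on $s=t$. We refer to this as \emph{polarization}.

\section{Magnifying the boundary}\label{secM}

Let $\Pi$ be the right half-plane. For $s\in\Pi$ we always write $\sigma=\re s$.
For $a\in\D\setminus\{0\}$, put $\ep=1-|a|$ and
\[
\pi_a(s)=\frac a{|a|}(1-\ep s).
\]
Then $\pi_a(1)=a$, the disks $\pi_a^{-1}(\D)$ increase to $\Pi$ as $|a|\to1$, and
\begin{equation}\label{eqchart}
1-\pi_a(u)\overline{\pi_a(s)}=\ep\,(u+\bar s-\ep u\bar s).
\end{equation}
In particular $(1-|\pi_a(s)|)/\ep\to\sigma$ and $d(a,\pi_a(s))$ stays bounded,
both locally uniformly on $\Pi$. Conversely, if $d(a,w)\le\ell$, then by the
Schwarz--Pick lemma $\pi_a^{-1}(w)$ lies in a compact subset of $\Pi$ that
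depends only on $\ell$. For each $s\in\Pi$ there is $\eta_s>0$ such that, for all
small $\ep$,
\begin{equation}\label{eqdom}
|u+\bar s-\ep u\bar s|\ge\eta_s(1+|u|)\qquad(u\in\overline\Pi).
\end{equation}

A \emph{boundary sequence} is a sequence $(a_j)$ in $\D\setminus\{0\}$ with
$|a_j|\to1$. We write $\pi_j=\pi_{a_j}$ and $\ep_j=1-|a_j|$. After passing to a
subsequence, $J(a_j)$ has a limit $J_0$. We call the sequence \emph{active} if
$J_0>0$.

If $J_0=0$, then $J\circ\pi_j\to0$ locally uniformly, by \eqref{eqlip}. If
$J_0>0$, then $|\ph(a_j)|\to1$, and the maps
\[
\psi_j=\pi_{\ph(a_j)}^{-1}\circ\ph\circ\pi_j
\]
take values in $\Pi$ and fix $1$. So a subsequence converges locally uniformly
to a self-map $\psi$ of $\Pi$ that fixes $1$. We call $\psi$ a \emph{limit map}.
As $\ep_j/(1-|\ph(a_j)|)\to J_0$, we have, locally uniformly,
\begin{equation}\label{eqlim}
J(\pi_j(s))\to\frac{J_0\,\sigma}{\re\psi(s)},\qquad
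|\ph'(\pi_j(s))|\to\frac{|\psi'(s)|}{J_0},\qquad
\ep_j|\ph''(\pi_j(s))|\to\frac{|\psi''(s)|}{J_0}.
\end{equation}
The first limit shows that
\begin{equation}\label{eqgrow}
\re\psi(s)\ge J_0\|C\|^{-2}\sigma .
\end{equation}
The first and third show that $\ph$ is flat if and only if every limit map is
affine.

\begin{lemma}\label{lemtype}
Suppose $\ph$ is flat. Every boundary sequence has a subsequence for which there
are $\kappa\ge0$ and $b\ge0$ such that, locally uniformly on $\Pi$,
\begin{equation}\label{eqtype}
J(\pi_j(s))\to\frac{\kappa\sigma}{\sigma+b},\qquad
\Theta(\pi_j(s))\to\rho_{\kappa,b}(s):=\kappa\Big(1-\frac b\sigma\Big)_+ ,
\end{equation}
and such that, if $\kappa>0$,
\begin{equation}\label{eqtype2}
\psi_j(s)\to\frac{s+b}{1+b},\qquad|\ph'(a_j)|\to\frac1\kappa,\qquad
D(a_j)\to\frac1{1+b}.
\end{equation}
\end{lemma}

\begin{proof}
If $J_0=0$, take $\kappa=b=0$. Otherwise, pass to a limit map $\psi$. It is an
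affine self-map of $\Pi$ that fixes $1$, and it is not constant by
\eqref{eqgrow}. So $\psi(s)=(s+b)/(1+b)$ for some $b\ge0$. Put
$\kappa=(1+b)J_0$. Then \eqref{eqlim} gives $D(\pi_j(s))\to\sigma/(\sigma+b)$,
and all the assertions follow.
\end{proof}

We say that such a subsequence has \emph{type} $(\kappa,b)$. It is active
exactly when $\kappa>0$.

\begin{rem}
The vectors $\Upsilon_s=\sqrt{2\sigma}\,x^{s-1/2}$ have norm one in $L^2[0,1]$,
and
\[
\ip{\kappa M_x^{2b}\Upsilon_s}{\Upsilon_s}=\frac{\kappa\sigma}{\sigma+b}.
\]
So \eqref{eqtype} says that the local model of $CC^*$ is $\kappa M_x^{2b}$.
\end{rem}

An active sequence carries a branch of $\ph^{-1}$. The next lemma computes what
that branch contributes to $R$.

\begin{lemma}\label{lembranch}
Suppose $\ph$ is flat. Let $(a_j)$ be a boundary sequence, and let $(z_j)$ have
type $(\kappa',b')$ with $\kappa'>0$. Suppose $\ph(z_j)=\pi_j(s_j)$, where
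$s_j\to s_0\in\Pi$, and put $b''=\sigma_0b'/(1+b')$, where $\sigma_0=\re s_0$.
If $\sigma>b''$, then for large $j$ the point $\pi_j(s)$ has a preimage $z_j(s)$
such that $d(z_j(s),z_j)$ is bounded in $j$, and
\[
\frac{\log(1/|z_j(s)|)}{1-|\pi_j(s)|}\to\kappa'\Big(1-\frac{b''}\sigma\Big).
\]
\end{lemma}

\begin{proof}
The affine map $\pi_j^{-1}\circ\pi_{\ph(z_j)}$ sends $1$ to $s_j$, and its slope
tends to $\sigma_0$. So by \eqref{eqtype2},
$\pi_j^{-1}\circ\ph\circ\pi_{z_j}$ converges locally uniformly to
\[
t\mapsto\sigma_0\frac{t+b'}{1+b'}+i\im s_0 .
\]
As $\sigma>b''$, this map takes the value $s$ at a point $t\in\Pi$. By Hurwitz's
theorem there are $t_j\to t$ such that $z_j(s)=\pi_{z_j}(t_j)$ is a preimage of
$\pi_j(s)$. By \eqref{eqtype},
\[
J(z_j(s))\to\frac{\kappa'\re t}{\re t+b'}=\kappa'\Big(1-\frac{b''}\sigma\Big).
\]
Now use \eqref{eqterm}.
\end{proof}

We turn to $C^*C$. Let $d^2u$ denote Lebesgue measure on $\Pi$.

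\begin{lemma}\label{lemint}
Let $(a_j)$ be a boundary sequence such that $R\circ\pi_j\to\rho$ weak-$*$ in
$L^\infty(\Pi)$. Then for every $s\in\Pi$,
\begin{equation}\label{eqint}
\|Ck_{\pi_j(s)}\|^2\to\frac{4\sigma}\pi\int_\Pi
\frac{\rho(u)\re u}{|u+\bar s|^4}\,d^2u .
\end{equation}
The right-hand side, as a function of $s$, determines $\rho$. If
$\rho=\rho_{\kappa,b}$, it equals $\kappa\sigma/(\sigma+b)$.
\end{lemma}

\begin{proof}
Apply \eqref{eqLP} to $k_p$, where $p=\pi_j(s)$. The first term, and the integral
over $|w|<r_0$, tend to $0$. By \eqref{eqchart}, the rest is
\[
\frac{2|p|^2}\pi\,\frac{1-|p|^2}{\ep_j}\int_{\pi_j^{-1}(\D)}
\frac{(1-|\pi_j(u)|)/\ep_j}{|u+\bar s-\ep_ju\bar s|^4}\,R(\pi_j(u))\,d^2u .
\]
We have $1-|\pi_j(u)|\le\ep_j\re u$. So by \eqref{eqdom} and dominated
convergence, the factor that multiplies $R\circ\pi_j$ in the integral converges
in $L^1(\Pi)$ to $|u+\bar s|^{-4}\re u$. This proves \eqref{eqint}.

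Polarizing the integral in \eqref{eqint} and differentiating at $s=t=1$, we
recover the integral of every polynomial in $1/(1+u)$ and $1/(1+\bar u)$ against
the finite measure $|1+u|^{-4}\rho(u)\re u\,d^2u$. By the Stone--Weierstrass
theorem, these determine the measure. Finally, for $\rho=\rho_{\kappa,b}$ we
integrate first in $\im u$, and get
\[
2\kappa\sigma\int_b^\infty\frac{x-b}{(x+\sigma)^3}\,dx
=\frac{\kappa\sigma}{\sigma+b}.\qedhere
\]
\end{proof}

\section{The kernel condition}\label{secK}

The main step is the following rigidity lemma. The left-hand side of
\eqref{eqrigid} will come from $C^*C$, and the right-hand side from $CC^*$.

\begin{lemma}\label{lemrigid}
Let $\psi$ be analytic on $\Pi$, with $\re\psi(s)\ge\delta\sigma$ for some
$\delta>0$. Suppose there is a positive measure $\nu$ on $\overline\Pi$ such that
\begin{equation}\label{eqrigid}
\int\frac{d\nu(u)}{|s+\bar u|^2}=\frac1{2\re\psi(s)}\qquad(s\in\Pi).
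\end{equation}
Then $\psi$ is affine.
\end{lemma}

\begin{proof}
By polarization,
\begin{equation}\label{eqpol}
\int\frac{d\nu(u)}{(s+\bar u)(\bar t+u)}=\frac1{\psi(s)+\overline{\psi(t)}} .
\end{equation}
Fix $s$. Put $r=\re\psi(s)$ and $v(u)=1/(s+\bar u)$. The function $v$ is bounded
and has no zeros on $\overline\Pi$. Let $\E$ denote integration against the
probability measure $2r|v|^2d\nu$. Evaluating \eqref{eqpol} at the points $s-x$
and $s-y$, we get, for small $x$ and $y$,
\[
\E\,\frac1{(1-xv)(1-\bar y\bar v)}=\frac1{1-\omega(x)-\overline{\omega(y)}},
\]
where
\[
\omega(x)=\frac{\psi(s)-\psi(s-x)}{2r}=\omega_1x+\omega_2x^2+\cdots .
\]
The coefficient of $x\bar y$ gives $\E|v|^2=2|\omega_1|^2$. So $\omega_1\ne0$,
which means that $\psi'(s)\ne0$. Put
\[
U=\frac v{\omega_1},\qquad
q=\frac{\omega_2}{\omega_1^2}=r\Big(\frac1{\psi'}\Big)'(s).
\]
Comparing the coefficients of degree at most two in each variable, we find
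\begin{gather*}
\E U=1,\qquad\E U^2=1+q,\qquad\E|U|^2=2,\\
\E\,U^2\bar U=3+2q,\qquad\E|U|^4=6+6\re q+2|q|^2 .
\end{gather*}
Let $W=U-1$ and $Z=|W|^2-1=|U|^2-U-\bar U$. Then
\[
\E|W|^2=1,\qquad\E W^2=q,\qquad\E ZW=q,\qquad\E Z^2=2|q|^2 .
\]
The function $Z-\bar qW-q\bar W$ is real, so
\[
0\le\E\,(Z-\bar qW-q\bar W)^2
=2|q|^2-4|q|^2+\big(2|q|^2+2|q|^2\re q\big)=2|q|^2\re q .
\]
Hence $\re q\ge0$. As $s$ was arbitrary, the analytic function $Q=(1/\psi')'$ has
non-negative real part on $\Pi$.

Suppose $Q$ is not identically $0$. Then either $Q$ is a non-zero imaginary
constant, or $\re Q>0$. In the second case, Harnack's inequality gives
$\re Q(x)\ge\re Q(1)/x$ for real $x\ge1$. In both cases, integration shows that
$|1/\psi'(x)|\to\infty$ as $x\to+\infty$. So $\psi(x)=o(x)$, contrary to
hypothesis. Therefore $Q=0$, and $\psi'$ is constant.
\end{proof}

\begin{prop}\label{propK}
Suppose $\ph$ satisfies the kernel condition.

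(i) $\ph$ is flat.

(ii) If $(a_j)$ has type $(\kappa,b)$, then $R\circ\pi_j\to\rho_{\kappa,b}$ in
$L^1_{\rm loc}(\Pi)$, and
\[
\limsup_jR(\pi_j(s))\le\rho_{\kappa,b}(s)\qquad\text{for every }s\in\Pi .
\]

(iii) As $|z|\to1$, we have $R(z)\le\Theta(z)+o(1)$ and
$J(\ph(z))\ge J(z)-o(1)$.
\end{prop}

\begin{proof}
(i) Let $(a_j)$ be active, with limit map $\psi$. Define measures on
$\overline\Pi$ by $\mu_j(B)=\mu(\pi_j(B))/\ep_j$. By \eqref{eqcarl},
$\mu_j\{|u|\le t\}\le Lt$. So a subsequence converges vaguely to a positive
measure $\nu$, and
\[
\sup_j\int_{|u|>t}|u|^{-2}\,d\mu_j=O(1/t).
\]
Using \eqref{eqchart} and \eqref{eqdom}, we conclude that
\[
\|Ck_{\pi_j(s)}\|^2=\frac{1-|\pi_j(s)|^2}{\ep_j}
\int\frac{d\mu_j(u)}{|u+\bar s-\ep_ju\bar s|^2}
\ \to\ 2\sigma\int\frac{d\nu(u)}{|s+\bar u|^2}.
\]
By \eqref{eqK} and \eqref{eqlim}, this limit equals $J_0\sigma/\re\psi(s)$. So
$\nu/J_0$ satisfies \eqref{eqrigid}. By \eqref{eqgrow} and Lemma \ref{lemrigid},
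$\psi$ is affine.

(ii) By \eqref{eqK} and \eqref{eqtype},
$\|Ck_{\pi_j(s)}\|^2\to\kappa\sigma/(\sigma+b)$. By Lemma \ref{lemint}, the
bounded sequence $R\circ\pi_j$ has no weak-$*$ cluster point other than
$\rho=\rho_{\kappa,b}$, so it converges weak-$*$ to $\rho$. The sub-mean value
property of $N$ now shows that $\sigma\limsup R(\pi_j(s))$ is at most the mean of
$\rho(u)\re u$ over any small disk centered at $s$. As $\rho$ is continuous, we
get the pointwise bound. It follows that on any compact set the integral of
$(R\circ\pi_j-\rho)_+$ tends to $0$. So does the integral of $R\circ\pi_j-\rho$,
and this gives convergence in $L^1_{\rm loc}$.

(iii) The first inequality follows from (ii) with $s=1$, together with Lemma
\ref{lemtype}. For the second, we may assume that $z$ stays in some $E_\delta$,
so that $|\ph(z)|\to1$. Then
\[
J(\ph(z))+o(1)=\|Ck_{\ph(z)}\|^2\ge|\ip{k_{\ph(z)}}{C^*k_z}|^2=J(z).\qedhere
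\]
\end{proof}

\section{The second iterate}\label{secI}

The kernel condition controls the whole sum $N$. We now show that the same
condition for $\ph\circ\ph$ concentrates the sum in one term.

\begin{prop}\label{propI}
If $\ph$ and $\ph\circ\ph$ satisfy the kernel condition, then $R-\Theta$ and
$\Rm-\Theta$ tend to $0$ at the boundary.
\end{prop}

\begin{proof}
A tilde will mark objects that belong to $\ph\circ\ph$. By Proposition
\ref{propK}, $\Rm\le R\le\Theta+o(1)$. So it suffices to show that every sequence
$(a_j)$ of type $(\kappa,b)$, with $\kappa>0$, has a subsequence along which
\begin{equation}\label{eqgoal}
\liminf\Rm(a_j)\ge\rho(1),\qquad\text{where }\rho=\rho_{\kappa,b}.
\end{equation}
Passing to a subsequence, we can assume that $(a_j)$ has a type
$(\tilde\kappa,\tilde b)$ for $\ph\circ\ph$. Write
$\tilde\rho=\rho_{\tilde\kappa,\tilde b}$. By Proposition \ref{propK}(ii), we can
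also assume that $R\circ\pi_j\to\rho$ and $\tilde R\circ\pi_j\to\tilde\rho$
almost everywhere.

We first estimate $\tilde\rho$ from below. Proposition \ref{propK}(iii) gives
$\tilde J=J\cdot(J\circ\ph)\ge J^2-o(1)$. So for $\sigma>\tilde b$,
\begin{equation}\label{eqlow}
\tilde\rho(s)=\Big(1-\frac{\tilde b^2}{\sigma^2}\Big)\lim_j\tilde J(\pi_j(s))
\ge\Big(1-\frac{\tilde b^2}{\sigma^2}\Big)\rho(s)^2 .
\end{equation}
For an estimate from above, we use the identity
$\tilde N(w)=\sum_{\ph(z)=w}N(z)$. By Proposition \ref{propK}(iii) and
\eqref{eqterm}, each preimage $z$ of $w$ satisfies
$R(z)\le J(z)+o(1)\le\Rm(w)+o(1)$, uniformly as $|w|\to1$. Hence
\begin{equation}\label{equp}
\tilde R(w)=\sum_{\ph(z)=w}\frac{1-|z|}{1-|w|}\,R(z)
\le R(w)\big(\Rm(w)+o(1)\big).
\end{equation}
Combining \eqref{eqlow} and \eqref{equp}, we find that for almost every $s$ with
$\sigma>\max(b,\tilde b)$,
\begin{equation}\label{eqstar}
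\liminf_j\Rm(\pi_j(s))\ge\Big(1-\frac{\tilde b^2}{\sigma^2}\Big)\rho(s).
\end{equation}

Choose such a point $s_0$, with real part so large that the right-hand side of
\eqref{eqstar} exceeds $\kappa/2$. Let $z_j$ be a preimage of $\pi_j(s_0)$ that
gives the largest term of $N$. After passing to a subsequence, $(z_j)$ has a type
$(\kappa',b')$, and by \eqref{eqterm},
\[
\kappa'\ge\lim J(z_j)>\kappa/2 .
\]
By Lemma \ref{lembranch}, there is $b''\ge0$ such that, whenever $\sigma>b''$,
one term of $R(\pi_j(s))$ converges to
\[
\rho'(s)=\kappa'(1-b''/\sigma).
\]
Proposition \ref{propK}(ii) gives $\rho'(s)\le\rho(s)$. For large $\sigma$ we also
have $\rho'(s)>\rho(s)/2$. Then this term is the largest one for large $j$, and
$\Rm(\pi_j(s))\to\rho'(s)$. So by \eqref{eqstar}, for almost every $s$ with
$\sigma$ large,
\[
\Big(1-\frac{\tilde b^2}{\sigma^2}\Big)\,\kappa\Big(1-\frac b\sigma\Big)
\le\kappa'\Big(1-\frac{b''}\sigma\Big)\le\kappa\Big(1-\frac b\sigma\Big).
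\]
Letting $\sigma\to\infty$ gives $\kappa'=\kappa$. Comparing the terms of order
$1/\sigma$ then gives $b''=b$.

If $b<1$, we may take $s=1$, and we obtain a term of $R(a_j)$ that converges to
$\rho(1)$. If $b\ge1$, then $\rho(1)=0$. In either case \eqref{eqgoal} holds.
\end{proof}

When one term dominates, $\ph$ cannot bring distant points of $E_\delta$ close
together.

\begin{lemma}\label{leminj}
Suppose $\ph$ is flat and $R-\Rm\to0$ at the boundary. For all $\delta,\ell>0$
there is $r$ such that
\[
z,w\in E_\delta\ \text{ and }\ d(z,w)>r\quad\Longrightarrow\quad
d(\ph(z),\ph(w))>\ell .
\]
\end{lemma}

\begin{proof}
If not, there are $z_j,w_j\in E_\delta$ with $d(z_j,w_j)\to\infty$ and
$d(\ph(z_j),\ph(w_j))\le\ell$. Passing to a subsequence and exchanging names if
necessary, we can assume $|z_j|\to1$. Then $a_j=\ph(z_j)$ tends to the boundary,
hence so does $\ph(w_j)$, and hence so does $w_j$. Along a further subsequence,
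$(z_j)$ and $(w_j)$ are active and have types, and $\pi_j^{-1}(\ph(w_j))$
converges in $\Pi$.

Fix $s$ with $\sigma$ large, and apply Lemma \ref{lembranch} to both sequences.
We obtain two preimages of $\pi_j(s)$, one at bounded distance from $z_j$ and one
at bounded distance from $w_j$. They are distinct for large $j$, and the
corresponding terms of $R(\pi_j(s))$ both have positive limits. This contradicts
$R-\Rm\to0$.
\end{proof}

\section{The self-commutator}\label{secS}

In this section we assume condition (iv) of Theorem \ref{thmA}, and prove that
$C^*C-CC^*$ is compact. By Proposition \ref{propK}, $\ph$ is flat, so Lemma
\ref{leminj} is available.

\subsection{An integral operator}

Let $d\lambda=(1-|z|^2)^{-2}dA$ be the invariant measure on $\D$. Define
$V:H^2\to L^2(\lambda)$ by
\[
Vf(z)=(1-|z|^2)^{3/2}f'(z)=\ip f{e_z},\qquad
e_z=(1-|z|^2)^{3/2}\,\frac{\partial K_z}{\partial\bar z}.
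\]
Then $V^*Vz^n=\frac n{n+1}z^n$. So $V$ is a contraction and $1-V^*V$ is compact.
Therefore an operator $X$ on $H^2$ is compact if and only if $VXV^*$ is, and
$VXV^*$ is the integral operator with kernel $\ip{Xe_w}{e_z}$.

Differentiating the Szeg\H{o} kernel in each variable, we find that
\begin{equation}\label{eqG}
|\ip{e_w}{e_z}|\le2G(z,w),\qquad
G(z,w)=\frac{(1-|z|^2)^{3/2}(1-|w|^2)^{3/2}}{|1-z\bar w|^3}.
\end{equation}
The function $G$ is symmetric and M\"obius invariant, and
$\int G(z,w)\,d\lambda(w)=2$. The chain rule gives
\begin{equation}\label{eqchain}
C^*e_z=\overline{\ph'(z)}\,J(z)^{3/2}e_{\ph(z)},\qquad\text{where}\quad
|\ph'|J^{3/2}\le\|C\|\,D .
\end{equation}

Let $h=\min(R,J)$, which we also regard as a multiplication operator on
$L^2(\lambda)$. By Proposition \ref{propK}(iii), $2N(w)/(1-|w|^2)-h(w)\to0$ as
$|w|\to1$. For integrable $u$, the form $\int_{|w|\le r}|f'|^2u\,dA$ is compact on
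$H^2$ whenever $r<1$. So \eqref{eqLP} shows that $C^*C-V^*hV$ is compact. Put
\[
X=V^*hV-CC^*,\qquad P=VV^*,\qquad Y=VXV^*=PhP-(VC)(VC)^* .
\]
We must show that $Y$ is compact. Note that $\ip{Xk_a}{k_a}\to0$ as $|a|\to1$, by
\eqref{eqK}.

\subsection{Compactness}

Let $\chi_\delta$ be multiplication by the indicator function of $E_\delta$, and
let $\|\cdot\|_e$ denote the essential norm.

\begin{lemma}\label{lemoff}
$\|(1-\chi_\delta)Y\|_e\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
By \eqref{eqlip} and \eqref{eqG}, the kernel of $(1-\chi_\delta)Ph$ is bounded in
modulus by
\[
2G(z,w)\min\big(\|C\|^2,\ \delta e^{2d(z,w)}\big).
\]
This function is symmetric and invariant, and its integral in $w$ tends to $0$
with $\delta$, by dominated convergence. By the Schur test,
$\|(1-\chi_\delta)Ph\|\to0$.

Next, a change of variables gives
\[
\|(1-\chi_\delta)VCf\|^2=\int_\D|f'(w)|^2
\sum_{\ph(z)=w,\ J(z)<\delta}(1-|z|^2)\ dA(w).
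\]
Each term of the sum is at most $\delta(1-|w|^2)$, and is also at most
$2\log(1/|z|)$. Use the first bound for a preimage that gives $\Nm(w)$, and the
second for all the others. Then the sum is at most
\[
\delta(1-|w|^2)+2\big(N(w)-\Nm(w)\big)=(\delta+o(1))(1-|w|^2).
\]
It is also bounded by the integrable function $2N$. Therefore
$\|(1-\chi_\delta)VC\|_e\le\sqrt\delta$.
\end{proof}

\begin{lemma}\label{lemnear}
Let $Y(z,w)=\ip{Xe_w}{e_z}$. For every $r$,
\[
\sup\{|Y(z,w)|:d(z,w)\le r\}\to0\qquad\text{as }|z|\to1 .
\]
\end{lemma}

\begin{proof}
Let $(a_j)$ be a boundary sequence, and suppose $d(a_j,w_j)\le r$. Then
$w_j=\pi_j(t_j)$, where the points $t_j$ lie in a compact subset of $\Pi$. The
functions
\[
f_j(s,t)=\ep_j\ip{XK_{\pi_j(t)}}{K_{\pi_j(s)}}
\]
are analytic in $s$ and conjugate analytic in $t$. They are locally uniformly
bounded, and $f_j(s,s)\to0$. By Montel's theorem and polarization, $f_j\to0$
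locally uniformly, and so do its derivatives. But $|Y(a_j,w_j)|$ is at most a
constant times $|\partial_s\partial_{\bar t}f_j(1,t_j)|$.
\end{proof}

\begin{lemma}\label{lemon}
For every $\delta>0$, the operator $\chi_\delta Y\chi_\delta$ is compact.
\end{lemma}

\begin{proof}
Split the kernel into a near part, where $d(z,w)\le r$, and a far part, where
$d(z,w)>r$.

The piece of the near part on which $|z|\le r_1<1$ is Hilbert--Schmidt. By Lemma
\ref{lemnear} and the Schur test, the rest of the near part has small norm when
$r_1$ is close to $1$. So the near part is compact, and it remains to show that
the norm of the far part tends to $0$ as $r\to\infty$.

By \eqref{eqG} and \eqref{eqchain},
\begin{equation}\label{eqfar}
|Y(z,w)|\le4\|C\|^2\int G(z,u)G(u,w)\,d\lambda(u)
+2\|C\|^2D(z)D(w)\,G(\ph(z),\ph(w)).
\end{equation}
The first term is symmetric, invariant, and integrable in $w$. So the norm of its
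far part tends to $0$, by the Schur test.

To deal with the second term, we first check that $\ph$ has bounded valence on
$E_\delta$. If $|u|\ge r_0$, each preimage of $u$ in $E_\delta$ contributes at
least $\delta(1-|u|)/2$ to $N(u)$, so there are at most $2L/\delta$ of them. If
$|u|<r_0$, these preimages lie in a fixed compact subset of $\D$, on which the
valence of $\ph$ is bounded. Let $n_\delta$ be a bound that covers both cases.

Given $\ell$, let $r$ be at least as large as in Lemma \ref{leminj}. The measure
$D^2d\lambda$ is the pull-back of $\lambda$ under $\ph$. So for $z\in E_\delta$,
\[
\int_{w\in E_\delta,\ d(z,w)>r}G(\ph(z),\ph(w))\,D(w)^2\,d\lambda(w)
\le n_\delta\int_{d(0,u)>\ell}G(0,u)\,d\lambda(u).
\]
Apply the Schur test with the test function $D$, which is positive almost
everywhere. It shows that the far part of the second term in \eqref{eqfar},
restricted to $E_\delta\times E_\delta$, has norm at most $2\|C\|^2$ times the
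right-hand side. This tends to $0$ as $\ell\to\infty$.
\end{proof}

We can now assemble the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thmA}]
(i)$\Rightarrow$(ii). If $C$ is essentially normal, so is
$C^2=C_{\ph\circ\ph}$. As $k_a\to0$ weakly, both symbols satisfy \eqref{eqK}.

(ii)$\Rightarrow$(iii). This is Proposition \ref{propK}(i) and Proposition
\ref{propI}.

(iii)$\Rightarrow$(iv). Only the kernel condition needs proof. Along a sequence
of type $(\kappa,b)$, the functions $R\circ\pi_j$ converge pointwise and boundedly
to $\rho_{\kappa,b}$. By Lemma \ref{lemint},
\[
\|Ck_{a_j}\|^2\to\frac\kappa{1+b}=\lim J(a_j).
\]
Every boundary sequence has a subsequence with a type, so \eqref{eqK} holds.

(iv)$\Rightarrow$(i). As $Y$ is self-adjoint, Lemma \ref{lemon} gives
$\|Y\|_e\le2\|(1-\chi_\delta)Y\|_e$ for every $\delta$. By Lemma \ref{lemoff},
$Y$ is compact. Hence so are $X$ and $C^*C-CC^*$.
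\end{proof}

\section{Boundary dynamics and examples}

\begin{proof}[Proof of Theorem \ref{thmB}]
(i) It is enough to consider an active sequence $(z_j)$ of type $(\kappa',b')$
such that $a_j=\ph(z_j)$ has a type $(\kappa,b)$. Apply Lemma \ref{lembranch} with
$s_0=1$, so that $b''=b'/(1+b')$. For $\sigma>b''$, one term of $R(\pi_j(s))$ has
the positive limit $\kappa'(1-b''/\sigma)$. Since $R-\Rm\to0$, it must eventually
be the largest term. By Theorem \ref{thmA}(iii), its limit is therefore
$\rho_{\kappa,b}(s)$. Hence $\kappa=\kappa'$ and $b=b'/(1+b')$. By
\eqref{eqtype2}, $|\ph'(a_j)|$ and $|\ph'(z_j)|$ have the same limit, and
\[
\lim D(a_j)=\frac{1+b'}{1+2b'}=\beta\Big(\frac1{1+b'}\Big)=\lim\beta(D(z_j)).
\]

(ii) Let $\zeta\in F$, and put
\[
z_j(\zeta)=\Big(1-\frac1{j|\ph'(\zeta)|}\Big)\zeta .
\]
These points eventually lie in some $E_\delta$, and
$\ph(z_j(\zeta))=\ph(\zeta)(1-1/j+o(1/j))$. By Proposition \ref{propK}(iii), $J$
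is bounded below on the images, so $\ph(\zeta)\in F$. The images approach
$\ph(\zeta)$ nontangentially, so (i) gives $|\ph'(\ph(\zeta))|=|\ph'(\zeta)|$.

If two distinct points $\zeta,\zeta'$ of $F$ had the same image, then
$d(z_j(\zeta),z_j(\zeta'))$ would tend to infinity while the distance between
the images tended to $0$. This would contradict Lemma \ref{leminj}.

Finally, if $\eta\in F$, then $\Theta(r\eta)\to1/|\ph'(\eta)|$ as $r\to1$. By
Theorem \ref{thmA}(iii) and \eqref{eqterm}, the points $r\eta$ have preimages on
which $J$ is bounded below. Any cluster point of these preimages lies in $F$ and
is mapped to $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We begin with some local estimates. Let $\zeta_0\in F$ and $c=|\ph'(\zeta_0)|$.
The function $z\ph'(z)/\ph(z)$ is continuous at $\zeta_0$, with value $c$. So as
$\zeta\to\zeta_0$ in $\T$ and $t\to0^+$,
\begin{equation}\label{eqexp}
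\ph((1-t)\zeta)=\hp(\zeta)\big(1-g(\zeta)-ct+o(t)\big).
\end{equation}
For the same reason, $\hp$ is a $C^1$ diffeomorphism between arcs about $\zeta_0$
and $\ph(\zeta_0)$, and
\begin{equation}\label{eqslow}
g(\zeta)-g(\zeta')=o(|\zeta-\zeta'|)\qquad\text{as }\zeta,\zeta'\to\zeta_0 .
\end{equation}
It follows from \eqref{eqexp} that
\begin{equation}\label{eqDT}
D((1-t)\zeta)=(1+o(1))\frac{ct}{ct+g(\zeta)},\qquad
\Theta((1-t)\zeta)=\frac1c\Big(1-\frac{g(\zeta)}{ct}\Big)_++o(1).
\end{equation}

\emph{Necessity.} Condition (a) is Theorem \ref{thmB}(ii). To prove (b), we may
assume that $\zeta_j\to\zeta_0\in F$, with $t_j=g(\zeta_j)>0$. Put
$z_j=(1-t_j)\zeta_j$. Then $J(z_j)\to1/(1+c)$ and $D(z_j)\to c/(1+c)$. By
\eqref{eqexp}, $\ph(z_j)=(1-t_j')\eta_j$, where $\eta_j\in\T$ and
\[
t_j'=(1+c+o(1))\,t_j,\qquad\eta_j=\hp(\zeta_j)+o(t_j).
\]
Theorem \ref{thmB}(i) gives $D(\ph(z_j))\to(1+c)/(2+c)$. By (a), we may apply
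\eqref{eqDT} at $\ph(\zeta_0)$ with the same value of $c$, and we get
$g(\eta_j)/(ct_j')\to1/(1+c)$. Thus $g(\eta_j)/t_j\to c$. By \eqref{eqslow},
$g(\hp(\zeta_j))/t_j\to c$, which is (b).

\emph{Sufficiency.} We verify condition (iii) of Theorem \ref{thmA}. As $\ph'$ is
uniformly continuous, Cauchy's estimate shows that $\ph$ is flat. Let
$w_j=(1-y_j)\eta_j$, where $\eta_j\to\eta_0$ in $\T$ and $y_j\to0^+$. Preimages of
the $w_j$ can accumulate only at points of $F$ that are mapped to $\eta_0$. So if
$\eta_0\notin F$, then $R(w_j)=0$ for large $j$, and
$\Theta(w_j)\le J(w_j)\to0$.

If $\eta_0\in F$, then $\eta_0=\ph(\zeta_0)$ for exactly one $\zeta_0\in F$. As
$\ph'(\zeta_0)\ne0$, the map $\ph$ is univalent on the intersection of $\D$ with a
small disk about $\zeta_0$. Hence $R(w_j)=\Rm(w_j)$ for large $j$. Write
$\eta_j=\hp(\zeta_j)$, with $\zeta_j\to\zeta_0$. By (a) and (b),
$g(\eta_j)=(c+o(1))g(\zeta_j)$, so \eqref{eqDT} at $\eta_0$ gives
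\begin{equation}\label{eqTh}
\Theta(w_j)=\frac1c\Big(1-\frac{g(\zeta_j)}{y_j}\Big)_++o(1).
\end{equation}
Passing to a subsequence, we have two cases.

Suppose that every $w_j$ has a preimage $(1-t_j)\zeta_j'$. By \eqref{eqexp},
$y_j=g(\zeta_j')+(c+o(1))t_j$ and $\hp(\zeta_j')=\eta_j+o(y_j)$. So
$\zeta_j'=\zeta_j+o(y_j)$, and by \eqref{eqslow},
\[
R(w_j)=\frac{t_j}{y_j}+o(1)=\frac1c\Big(1-\frac{g(\zeta_j)}{y_j}\Big)+o(1).
\]
As $R\ge0$, this agrees with \eqref{eqTh}.

Suppose instead that no $w_j$ has a preimage. We must show that
$\Theta(w_j)\to0$. If not, then by \eqref{eqTh} there is $\delta>0$ such that
$g(\zeta_j)\le(1-\delta)y_j$ along a subsequence. Put
$t_j=(y_j-g(\zeta_j))/c$. By \eqref{eqexp}, $\ph((1-t_j)\zeta_j)=w_j+o(t_j)$. On
the disk of radius $t_j/2$ about $(1-t_j)\zeta_j$ we have
$\ph'=\ph'(\zeta_0)+o(1)$. By Rouch\'e's theorem, $\ph$ takes the value $w_j$ in
that disk for large $j$, which is a contradiction.
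\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let
\[
\Phi(s)=\frac sc+\frac s{\log(1+s)}=\frac sc+\int_0^1(1+s)^t\,dt .
\]
The integral formula shows that $\Phi$ is analytic on a neighborhood of
$\overline\Pi$, and that $\re\Phi>0$ and $\re\Phi'>0$ on $\overline\Pi$. So $\ph$
is a univalent self-map of $\D$, and $|\ph|<1$ on $\T\setminus\{1\}$. As
$s\to\infty$ in $\overline\Pi$, both $\Phi(s)/s$ and $\Phi'(s)$ tend to $1/c$.
Therefore
\[
\ph'(z)=\Phi'(s)\,\frac{(1+s)^2}{(1+\Phi(s))^2}
\]
extends continuously to $\overline\D$, and $\ph(1)=1$, $\ph'(1)=c$. Thus
$F=\{1\}$, and condition (a) of Theorem \ref{thmC} holds.

The point $z=e^{i\theta}$ corresponds to $s=iy$, where $y=\cot(\theta/2)$. As
$\theta\to0$,
\[
\re\Phi(iy)\sim\frac{\pi|y|}{2\log^2|y|},\qquad
1-|\ph(e^{i\theta})|^2=\frac{4\re\Phi(iy)}{|1+\Phi(iy)|^2},
\]
and so
\[
g(e^{i\theta})\sim\frac{\pi c^2|\theta|}{2\log^2|\theta|}.
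\]
Since $\hp(e^{i\theta})=e^{i(c+o(1))\theta}$, we get
$g(\hp(e^{i\theta}))/g(e^{i\theta})\to c$. This is condition (b), so $C_\ph$ is
essentially normal. It is not compact, because $\|C_\ph^*k_r\|^2\to1/c$ as
$r\to1$. It is not normal, because $\ph$ is not a multiple of $z$.

If $c<1$, then $1$ is the Denjoy--Wolff point of $\ph$, and $\ph$ is hyperbolic.
If $c>1$, then $\Phi(0)=1$ and $\Phi(x)<x$ for large real $x$, so $\Phi$ has a
fixed point on the positive axis.
\end{proof}

\section{Open Questions}

\begin{question}
Can $\ph$ satisfy the kernel condition while $\ph\circ\ph$ does not? By Theorem
\ref{thmA}, such a symbol could not be univalent.
\end{question}

\begin{question}
Which sets $F$, and which bijections of them, occur in Theorem \ref{thmB}?
\end{question}

\begin{question}
Is the equivalence of (i) and (ii) in Theorem \ref{thmA} true on the weighted
Bergman spaces, with their own reproducing kernels?
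\end{question}

\end{document}
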